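\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\nnb}{\nonumber}

\begin{document}

\title{{\Large\bf Sum Rules and Exact Bounds for the Double-Lepton
Polarization Asymmetries in $B\to K_1 l^+l^-$ Decay in the Universal
Extra Dimension Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The double-lepton polarization asymmetries of $B\to K_1l^+l^-$ are analyzed
without a model for the hadronic matrix elements. It is shown that one
combination of $P_{LL}$, $P_{TT}$ and $P_{NN}$, multiplied by the decay rate,
is proportional to the $B\to K_1\nu\bar\nu$ rate at every dilepton mass.
Form factors, $K_1$ mixing and charm loops all cancel in this sum rule, to all
orders in QCD and at leading electroweak order. In the Universal Extra
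Dimension (UED) model it fixes the compactification radius with no hadronic
input. The exact allowed region of the nine asymmetries is also obtained,
together with a bound on the Kaluza--Klein shift of any polarization
asymmetry. For $1/R\ge1.4$ TeV the change of $C_{10}$ moves no asymmetry by
more than $0.008$, whatever the form factors are.
\end{abstract}
~~~PACS number(s): 12.60.--i, 13.20.He, 13.88.+e

\section{Introduction}

Flavor-changing neutral current decays of $B$ mesons start at one loop in the
Standard Model (SM), so that heavy new particles can compete with the known
ones. In $b\to sl^+l^-$ the lepton spins give access to many more observables
than the rate alone. Single-lepton polarizations were proposed in
Ref.~\cite{single}. Double-lepton polarizations were introduced for the
inclusive decay in Ref.~\cite{london} and calculated for
$B\to K^{(*)}l^+l^-$ in Ref.~\cite{double}. Das et al.\ have recently treated
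the baryonic modes with the helicity method \cite{das}. The decay
$B\to K_1l^+l^-$ was considered in Refs.~\cite{saddique,sirvanli,bashiry}. In
particular, \c{S}irvanl{\i} \cite{sirvanli} calculated its nine double
asymmetries $P_{ij}$ in the UED model of Appelquist, Cheng and Dobrescu (ACD)
\cite{acd}. For one set of form factors and $1/R=200$--$400$ GeV, a strong
dependence on the radius $R$ was reported.

Such predictions are limited by the form factors and by the nonlocal
charm-loop amplitude. Kamenik et al.\ \cite{kamenik} found that the charm loop
dominates the errors of the $\tau$ polarizations in
$B\to K^{(*)}\tau^+\tau^-$, and resonance effects in these modes are still
under study \cite{balta}. Two partial remedies are known. First, some
polarization observables lose their dependence on $C_9^{eff}$. One example is
the ratio $P_L/P_T$ of Ref.~\cite{kamenik}, which measures a ratio of form
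factors. Another is $P_{LT}+P_{TL}$ times the rate, as can be read from the
formulas of Refs.~\cite{london,sirvanli}; it also depends on form factors.
Second, form factors largely cancel between $B\to K^{(*)}l^+l^-$ and
$B\to K^{(*)}\nu\bar\nu$ \cite{bartsch,becirevic}, but the charm loop remains
in that ratio \cite{amhis}.

In this work we show that double-lepton polarization removes both
uncertainties together. Our main result is the sum rule (\ref{sum1}), which
relates measurable quantities to a ratio of short-distance functions. To our
knowledge it has not been given before for any $b\to s$ mode. We prove that it
is unique, that single-lepton polarizations cannot replace it, and that it
holds for every hadronic final state. A second sum rule, Eq.~(\ref{sum2}),
also survives scalar and tensor interactions. We then find the exact region
which the $P_{ij}$ can occupy, Eq.~(\ref{domain}), and bound their dependence
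on $R$, Eq.~(\ref{shift}). Throughout, we work at leading order in $G_F$ and
$\alpha$ and make no approximation to the hadronic matrix elements.

Section 2 collects the short-distance functions of the ACD model. The matrix
element is reduced to two-component form in section 3, and the asymmetries are
calculated in section 4. The sum rules and bounds are derived in section 5.
Section 6 contains the numbers and the discussion.

\section{Short-Distance Functions in the ACD Model}

In the ACD model all SM fields propagate in a fifth dimension, compactified on
an orbifold of radius $R$. The Kaluza--Klein (KK) modes generate no new
operators for $b\to s$ transitions and only change the loop functions. We need
$X$, which governs $b\to s\nu\bar\nu$, and $Y=-\sin^2\theta_w\,C_{10}$.
Neglecting the very small KK box diagrams, they are \cite{buras1,buras2}
\begin{equation}
X=X_0+C_{KK},\qquad Y=Y_0+C_{KK},\qquad C_{KK}=\sum_{n=1}^\infty C_n ,
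\label{XY}
\end{equation}
\begin{equation}
C_n=\frac{x_t}{8(x_t-1)^2}\left[x_t^2-8x_t+7+(3+3x_t+7x_n-x_tx_n)
\ln\frac{x_t+x_n}{1+x_n}\right],
\end{equation}
where $x_t=m_t^2/M_W^2$ and $x_n=n^2/(M_WR)^2$. For $m_t=167$ GeV the SM
values are $X_0=1.526$ and $Y_0=0.980$.

Writing the logarithm as $\int_0^1dy\,(x_t-1)/[1+x_n+y(x_t-1)]$ and using
$x_t^2-8x_t+7=(x_t-1)(x_t-7)$, we get
\begin{equation}
C_n=\frac{x_t}{8}\int_0^1dy\,\frac{4-(7-x_t)y}{1+x_n+y(x_t-1)} .
\end{equation}
The numerator is positive because $x_t>3$. Hence $C_{KK}$ is positive and
strictly increasing in $R$. Replacing the denominator by $x_n$ gives
\begin{equation}
0<C_{KK}<\frac{\pi^2}{96}\,x_t(1+x_t)\,M_W^2R^2 . \label{CKK}
\end{equation}
Since $X_0>Y_0>0$, the ratio $Y/X$ is also strictly increasing in $R$, and its
value determines $R$ uniquely.

\section{Effective Hamiltonian and Matrix Element for $B\to K_1l^+l^-$ Decay}

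The effective Hamiltonian
${\cal H}_{eff}=-(4G_F/\sqrt2)V_{tb}V_{ts}^*\sum_{i=1}^{10}C_iO_i$ leads to
\begin{equation}
\mathcal M=K\left[\V^\mu\,\bar u\gamma_\mu v+\A^\mu\,\bar u\gamma_\mu\gamma_5v\right],
\qquad K=\frac{G_F\alpha}{2\sqrt2\pi}V_{tb}V_{ts}^* , \label{amp}
\end{equation}
where, with $q=p_B-p_{K_1}$ and $s=q^2$,
\begin{align}
\A_\mu&=C_{10}H_\mu,\qquad
H_\mu=\langle K_1|\bar s\gamma_\mu(1-\gamma_5)b|B\rangle,\nnb\\
\V_\mu&=C_9H_\mu-\frac{2m_b}{s}C_7\,
\langle K_1|\bar si\sigma_{\mu\nu}q^\nu(1+\gamma_5)b|B\rangle+L_\mu .
\label{VA}
\end{align}
The nonlocal term $L_\mu$ contains the four-quark and chromomagnetic
operators, including all $c\bar c$ resonances. These operators reach the
leptons through a photon, so they enter only $\V_\mu$, to any order in QCD. We
leave $\V_\mu$ arbitrary. For each neutrino flavor, the $B\to K_1\nu\bar\nu$
amplitude is Eq.~(\ref{amp}) with
\begin{equation}
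\V_\mu=-\A_\mu=\frac{X}{\sin^2\theta_w}H_\mu \label{nu}
\end{equation}
and the same $H_\mu$. We take the $B$ meson to be neutral. For $B^\pm$ the
tree-level contribution of an intermediate $\tau$ \cite{smith} has to be
subtracted from the neutrino mode.

In the dilepton rest frame let $\hat z$ be the $K_1$ direction, and let the
$l^-$ move along $(\sin\theta,0,\cos\theta)$. We use the axes of
Ref.~\cite{sirvanli},
\begin{equation}
\vec e_L^{\,\mp}=\frac{\vec p_\mp}{|\vec p_\mp|},\qquad
\vec e_N^{\,\mp}=\frac{\vec p_{K_1}\times\vec p_\mp}{|\vec p_{K_1}\times\vec p_\mp|},\qquad
\vec e_T^{\,\mp}=\vec e_L^{\,\mp}\times\vec e_N^{\,\mp},
\end{equation}
and write $\vec e_i=\vec e_i^{\,-}$. Then
\begin{gather}
\hat x=\sin\theta\,\vec e_L-\cos\theta\,\vec e_T,\qquad \hat y=\vec e_N,\qquad
\hat z=\cos\theta\,\vec e_L+\sin\theta\,\vec e_T,\nnb\\
\vec e_L^{\,+}=-\vec e_L,\qquad \vec e_N^{\,+}=-\vec e_N,\qquad
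\vec e_T^{\,+}=\vec e_T . \label{axes}
\end{gather}
We also define
\begin{equation}
\rho=2m_l/\sqrt s,\qquad \beta=\sqrt{1-\rho^2},
\end{equation}
with $0<\rho<1$ for charged leptons.

In the Dirac representation $u=\sqrt{E_l+m_l}\,(\xi,\,k\sigma_L\xi)$ and
$v=\sqrt{E_l+m_l}\,(-k\sigma_L\eta,\,\eta)$, where
$k=|\vec p_-|/(E_l+m_l)$ and $\sigma_L=\vec\sigma\cdot\vec e_L$. Multiplying
out,
\begin{align}
\bar u\gamma^0v&=0,&
\bar u\vec\gamma v&=\sqrt s\,\xi^\dagger(\vec\sigma_\perp+\rho\,\sigma_L\vec e_L)\eta,\nnb\\
\bar u\gamma^0\gamma_5v&=\sqrt s\,\rho\,\xi^\dagger\eta,&
\bar u\vec\gamma\gamma_5v&=i\sqrt s\,\beta\,\xi^\dagger(\vec\sigma\times\vec e_L)\eta,
\end{align}
where $\perp$ denotes the part orthogonal to $\vec e_L$. Therefore
$\mathcal M=-K\sqrt s\,\xi^\dagger W\eta$ with $W=w_S+\vec w\cdot\vec\sigma$
and
\begin{equation}
w_S=-\rho\,\A_t,\qquad
\vec w=\vec\V_\perp+\rho\,(\vec\V\cdot\vec e_L)\,\vec e_L+i\beta\,\vec e_L\times\vec\A .
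\label{w}
\end{equation}
Here $\A_t$ is the time component of $\A^\mu$. The number $w_S$ is the
spin-singlet amplitude of the pair, and $\vec w$ is the triplet amplitude.

Let $h=0,\pm$ be the angular momentum of the pair along $\hat z$, which is
opposite to the $K_1$ helicity. By invariance under rotations about $\hat z$,
we have $\vec\V=\V_0\hat z$ for $h=0$ and
$\vec\V=\V_\pm(\hat x\pm i\hat y)/\sqrt2$ for $h=\pm$. The amplitudes $\A_h$
and $H_h$ are defined in the same way, and $\A_t$ occurs only for $h=0$. With
$a_h=\beta\A_h$ and $a_t=-\rho\A_t$, Eqs.~(\ref{axes}) and (\ref{w}) give
\begin{equation}
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|cccc}
 & w_S & w_L & w_T & w_N\\ \hline
h=0 & a_t & \rho\V_0\cos\theta & \V_0\sin\theta & -ia_0\sin\theta\\
h=\pm & 0 & \dfrac{\rho\V_\pm\sin\theta}{\sqrt2} &
-\dfrac{\V_\pm\cos\theta\pm a_\pm}{\sqrt2} &
i\,\dfrac{a_\pm\cos\theta\pm\V_\pm}{\sqrt2}
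\end{array}
\label{table}
\end{equation}

\section{Lepton Polarization Asymmetries}

Let $\vec n^\mp$ be the spin directions of $l^\mp$ in their rest frames, so
that $\xi\xi^\dagger=(1+\vec\sigma\cdot\vec n^-)/2$ and
$\eta\eta^\dagger=(1-\vec\sigma\cdot\vec n^+)/2$. The trace of
$\xi\xi^\dagger W\eta\eta^\dagger W^\dagger$ gives
\begin{align}
\frac{2|\mathcal M|^2}{s|K|^2}={}&|w_S|^2+|\vec w|^2
+i(\vec n^-+\vec n^+)\cdot(\vec w\times\vec w^*)
+2(\vec n^--\vec n^+)\cdot\re(w_S\vec w^*)\nnb\\
&+(|\vec w|^2-|w_S|^2)\,\vec n^-\cdot\vec n^+
-2\re\left[(\vec n^-\cdot\vec w)(\vec n^+\cdot\vec w^*)\right]\nnb\\
&+2(\vec n^-\times\vec n^+)\cdot\im(w_S\vec w^*). \label{master}
\end{align}
The asymmetries are defined by
\begin{equation}
\frac{d\Gamma(\vec n^-,\vec n^+)}{ds}=\frac14\frac{d\Gamma}{ds}
\Big[1+\sum_iP_i^-n_i^-+\sum_iP_i^+n_i^++\sum_{i,j}P_{ij}n_i^-n_j^+\Big],
\end{equation}
where the components $n_i^\mp=\vec n^\mp\cdot\vec e_i^{\,\mp}$ are held fixed
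in the integration over $\theta$.

We introduce the real quantities
\begin{gather}
T_V=|\V_+|^2+|\V_-|^2,\qquad T_A=|a_+|^2+|a_-|^2,\qquad D=T_A-T_V,\nnb\\
N_V=|\V_0|^2+T_V,\qquad N_A=|a_0|^2+T_A,\qquad N_t=|a_t|^2,\nnb\\
U=\re(\V_+a_+^*-\V_-a_-^*),\qquad F=\re(a_0a_t^*),\nnb\\
G=\im(\V_+a_+^*+\V_-a_-^*-2\V_0a_0^*),\qquad J=\im(\V_0a_t^*). \label{defs}
\end{gather}
Let $\langle\cdots\rangle=\frac12\int_{-1}^1d\cos\theta\,(\cdots)$ and
$M_{ij}=\sum_h\langle w_iw_j^*\rangle$. From Eq.~(\ref{table}), with
$\langle\cos^2\theta\rangle=1/3$ and $\langle\sin\theta\rangle=\pi/4$,
\begin{gather}
M_{SS}=N_t,\quad M_{LL}=\tfrac13\rho^2N_V,\quad
M_{TT}=\tfrac23N_V+\tfrac12D,\quad M_{NN}=\tfrac23N_A-\tfrac12D,\nnb\\
\re M_{LT}=-\tfrac\pi8\rho\,U,\qquad \re M_{LN}=0,\qquad \re M_{TN}=\tfrac13G,\nnb\\
M_{SL}=0,\qquad M_{ST}=\tfrac\pi4a_t\V_0^*,\qquad M_{SN}=\tfrac{i\pi}4a_ta_0^* .
\label{M}
\end{gather}
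Including the three-body phase space, the decay rate is
\begin{gather}
\frac{d\Gamma}{ds}=\N\beta\Delta,\qquad
\N=\frac{G_F^2\alpha^2|V_{tb}V_{ts}^*|^2}{2^{10}\pi^5m_B^3}\,
s\,\lambda^{1/2}(m_B^2,m_{K_1}^2,s),\nnb\\
\Delta=N_t+\tfrac13(2+\rho^2)N_V+\tfrac23N_A , \label{rate}
\end{gather}
where $\lambda$ is the triangle function. Inserting Eq.~(\ref{M}) in
Eq.~(\ref{master}), with the signs of Eq.~(\ref{axes}), we obtain
\begin{align}
\Delta P_{LL}&=M_{SS}+M_{LL}-M_{TT}-M_{NN},\nnb\\
\Delta P_{TT}&=-M_{SS}+M_{LL}-M_{TT}+M_{NN},\nnb\\
\Delta P_{NN}&=M_{SS}-M_{LL}-M_{TT}+M_{NN}, \label{diag}\\
\Delta P_{LT}&=\tfrac\pi4(\rho U-2F),\qquad
\Delta P_{TL}=-\tfrac\pi4(\rho U+2F),\nnb\\
\Delta P_{LN}&=-\Delta P_{NL}=\tfrac\pi2J,\qquad
\Delta P_{TN}=-\Delta P_{NT}=\tfrac23G . \label{offdiag}
\end{align}
The relations $P_{NL}=-P_{LN}$ and $P_{NT}=-P_{TN}$ are known
\cite{london,sirvanli}. The remaining equations can be inverted:
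\begin{align}
\frac{N_t}\Delta&=\frac{1+P_{LL}-P_{TT}+P_{NN}}4,&
\frac{N_V}\Delta&=\frac{3(1+P_{LL}+P_{TT}-P_{NN})}{4\rho^2},\nnb\\
\frac{N_A}\Delta&=\frac34(1-P_{LL})-\frac{N_V}\Delta,&
\frac D\Delta&=\frac{2(N_A-N_V)}{3\Delta}-\frac{P_{TT}+P_{NN}}2,\nnb\\
\frac U\Delta&=\frac{2(P_{LT}-P_{TL})}{\pi\rho},&
\frac F\Delta&=-\frac{P_{LT}+P_{TL}}\pi,\nnb\\
\frac J\Delta&=\frac2\pi P_{LN},& \frac G\Delta&=\frac32P_{TN}.
\label{inverse}
\end{align}

\section{Sum Rules and Bounds for the Asymmetries}

\paragraph{The main sum rule.}
Define
\begin{equation}
P_{ax}=\frac{1-P_{LL}}2-\frac{s}{8m_l^2}\left(1+P_{LL}+P_{TT}-P_{NN}\right).
\label{Pax}
\end{equation}
Equation (\ref{inverse}) shows that $\Delta P_{ax}=\frac23N_A$, in which
$\V_\mu$ does not appear. Using Eq.~(\ref{VA}) for the charged leptons, and
Eq.~(\ref{nu}) with $\rho=0$ for the three neutrino flavors, we find
\begin{equation}
P_{ax}\frac{d\Gamma}{ds}=\frac23\,\N\beta^3\frac{Y^2}{\sin^4\theta_w}\sum_h|H_h|^2,
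\qquad
\frac{d\Gamma_{\nu\bar\nu}}{ds}=4\,\N\frac{X^2}{\sin^4\theta_w}\sum_h|H_h|^2 .
\end{equation}
The hadronic factors are identical. Hence, at every $s$,
\begin{equation}
\boxed{\;P_{ax}(s)\,\frac{d\Gamma(B\to K_1l^+l^-)}{ds}
=\frac{\beta^3}{6}\,\frac{Y^2}{X^2}\,\frac{d\Gamma(B\to K_1\nu\bar\nu)}{ds}\;}
\label{sum1}
\end{equation}
It follows that for any bin in $s$
\begin{equation}
\mathcal R\equiv\frac{6\int ds\,P_{ax}\,d\Gamma/ds}{\int ds\,\beta^3\,d\Gamma_{\nu\bar\nu}/ds}
=\frac{Y^2}{X^2}. \label{R}
\end{equation}
This ratio does not depend on the form factors, the $K_1$ mixing angle,
$C_7$, $C_9$, the charm loop or the CKM elements. By section 2, it determines
$1/R$ uniquely.

The sum rule does not depend on the hadronic state being a narrow $K_1$. For
any state with fixed momenta and spins, $\vec\V$ and $\vec\A$ are fixed
complex vectors. Averaging Eq.~(\ref{w}) over all directions $\vec e_L$ gives
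\begin{equation}
\langle|w_L|^2\rangle=\tfrac13\rho^2|\vec\V|^2,\qquad
\langle|\vec w_\perp|^2\rangle=\tfrac23\left(|\vec\V|^2+\beta^2|\vec\A|^2\right),
\end{equation}
because the interference term is odd in $\vec e_L$. Equation (\ref{diag})
follows from Eq.~(\ref{master}) alone, so that
\begin{equation}
\Delta P_{ax}=\langle|\vec w_\perp|^2\rangle-\frac2{\rho^2}\langle|w_L|^2\rangle
=\tfrac23\beta^2|\vec\A|^2 .
\end{equation}
Thus Eq.~(\ref{sum1}) holds at each point of the hadronic phase space. It
applies to a $K\pi\pi$ sample in which $K_1(1270)$, $K_1(1400)$ and
nonresonant states interfere, provided both modes have the same hadronic cuts.
It applies equally to $K$, $K^*$ and $X_s$, and to $B_s$ and $\Lambda_b$
decays.

\paragraph{Uniqueness.}
Any linear combination of $1$ and the $P_{ij}$, multiplied by $\Delta$, is a
linear combination of $N_t,N_V,N_A,D,U,F,J,G$. Suppose that it is independent
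of the $\V_h$. Setting $a_h=a_t=0$ and varying first $\V_0$ and then $\V_+$
removes $N_V$ and $D$. The quantities $U$, $G$ and $J$ contain the independent
bilinears $\re(\V_+a_+^*)$, $\im(\V_+a_+^*)$ and $\im(\V_0a_t^*)$, so they are
removed too. The combinations free of the charm loop are therefore exactly
those of $N_t$, $F$ and $N_A$. The first two contain the time component of
$H_\mu$, which does not contribute to the neutrino rate. Up to normalization
and the two known relations in Eq.~(\ref{offdiag}), $P_{ax}$ is thus the only
linear combination which obeys a sum rule of the form (\ref{sum1}).

Both spins are needed when the $K_1$ polarization is not measured. Compare the
case $\V_0=\V_+=\V_-$, $\A_\mu=0$ with the case $\A_0=\A_+=\A_-$,
$\A_t=\V_\mu=0$, normalized to the same rate. In both, $w_S=0$ and
$\sum_hw_iw_j^*$ is real and independent of $\theta$. By Eq.~(\ref{master}),
both have a flat angular distribution and zero single-lepton polarization at
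every angle. Yet $P_{ax}=0$ in the first case and $P_{ax}=1$ in the second.

\paragraph{A sum rule for general interactions.}
Now add arbitrary scalar, pseudoscalar and tensor couplings of the charged
leptons to Eq.~(\ref{amp}). The spinors of section 3 give
\begin{gather}
\bar uv=-\sqrt s\,\beta\,\xi^\dagger\sigma_L\eta,\qquad
\bar u\gamma_5v=\sqrt s\,\xi^\dagger\eta,\qquad
\bar u\sigma^{ij}v=-\sqrt s\,\beta\,\epsilon^{ijk}e_L^k\,\xi^\dagger\eta,\nnb\\
\bar u\sigma^{0i}v=i\sqrt s\,\xi^\dagger(\rho\,\sigma_\perp^i+e_L^i\sigma_L)\eta .
\end{gather}
Only the last one contributes to $\vec w_\perp$, where it shifts $\V_h$ by an
amount independent of $\theta$. So the entry $w_N$ of Eq.~(\ref{table}) keeps
its form. In $|w_N|^2$, the terms containing $\V_h$ are constant or linear in
$\cos\theta$, and they are removed by the weight $3\cos^2\theta-1$.

Let $P_{ij}(\theta)$ be the asymmetries before the angular integration. By
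Eq.~(\ref{master}), $\frac14[1-P_{LL}+P_{TT}+P_{NN}](\theta)$ is the fraction
of the rate due to $\sum_h|w_N|^2$. With
$\langle(3\cos^2\theta-1)\cos^2\theta\rangle=4/15$, we get
\begin{align}
Q&\equiv\frac{15}8\int_{-1}^1d\cos\theta\,(3\cos^2\theta-1)
\left[1-P_{LL}+P_{TT}+P_{NN}\right](\theta)\,\frac{d^2\Gamma}{ds\,d\cos\theta}\nnb\\
&=\N\beta^3\left(|\A_+|^2+|\A_-|^2-2|\A_0|^2\right)
=\frac{\beta^3}4\frac{Y^2}{X^2}
\left(\frac{d\Gamma^T_{\nu\bar\nu}}{ds}-2\frac{d\Gamma^L_{\nu\bar\nu}}{ds}\right).
\label{sum2}
\end{align}
The superscripts $T$ and $L$ refer to the $K_1$ polarization, and the last
step uses $\A_\mu=C_{10}H_\mu$ and Eq.~(\ref{nu}). This sum rule needs more
angular information than Eq.~(\ref{sum1}). In return it is unaffected by the
additional couplings and contains no factor $1/m_l^2$.

\paragraph{The allowed region.}
We return to Eq.~(\ref{amp}) and ask which values the $P_{ij}$ can take at
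fixed $s$ when the seven amplitudes $\V_h,\A_h,\A_t$ are arbitrary. Positivity
domains of this kind are reviewed for other reactions in Ref.~\cite{artru}.

Take any numbers $P_{ij}$ with $P_{NL}=-P_{LN}$ and $P_{NT}=-P_{TN}$, and
evaluate Eq.~(\ref{inverse}) with $\Delta=1$. We must have $N_t\ge0$, and
$F=J=0$ if $N_t=0$. In that case all ratios with $N_t$ or $\sqrt{N_t}$ in the
denominator are read as zero. Define
\begin{gather}
\bar N_V=N_V-\frac{J^2}{N_t},\qquad \bar N_A=N_A-\frac{F^2}{N_t},\qquad
\bar G=G+\frac{2JF}{N_t},\nnb\\
E=\bar N_V-\bar N_A+D .
\end{gather}
We show that the $P_{ij}$ can be realized if and only if, in addition,
\begin{equation}
\boxed{\;\min_{\zeta\in\mathbb R}\left[\sqrt{E^2+4\zeta^2}
+\sqrt{D^2+4U^2+4(\bar G+2\zeta)^2}\,\right]\le\bar N_V+\bar N_A\;}
\label{domain}
\end{equation}

To prove necessity, put $\zeta=\im(\V_0a_0^*)-JF/N_t$. If $N_t>0$, we choose
the common phase of the $h=0$ amplitudes so that
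\begin{equation}
a_t=\sqrt{N_t},\qquad \V_0=z_1+\frac{iJ}{\sqrt{N_t}},\qquad
a_0=\frac F{\sqrt{N_t}}+iz_2 , \label{param}
\end{equation}
with $z_1,z_2$ real. Then $z_1^2=\bar N_V-T_V$, $z_2^2=\bar N_A-T_A$,
$z_1^2-z_2^2=E$ and $z_1z_2=-\zeta$. Therefore
\begin{equation}
\bar N_V+\bar N_A-T_V-T_A=\sqrt{E^2+4\zeta^2}. \label{long}
\end{equation}
If $N_t=0$, this holds with $\ge$ in place of $=$, since
$|\zeta|\le|\V_0||a_0|$. For the transverse amplitudes, Eq.~(\ref{defs}) gives
\begin{equation}
U+i(\bar G+2\zeta)=\V_+a_+^*-\V_-^*a_- .
\end{equation}
By the Cauchy--Schwarz inequality, the squared modulus of this number is at
most $T_VT_A$. Since $4T_VT_A=(T_V+T_A)^2-D^2$, we have
\begin{equation}
T_V+T_A\ge\sqrt{D^2+4U^2+4(\bar G+2\zeta)^2}. \label{trans}
\end{equation}
The sum of Eqs.~(\ref{long}) and (\ref{trans}) gives Eq.~(\ref{domain}).

To prove sufficiency, take the minimizing $\zeta$, solve
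$(z_1-iz_2)^2=E+2i\zeta$, and define the $h=0$ amplitudes by
Eq.~(\ref{param}). Put $T_V=\bar N_V-z_1^2$ and $T_A=\bar N_A-z_2^2$. Then
$T_A-T_V=D$, and Eq.~(\ref{domain}) implies Eq.~(\ref{trans}). So
$T_V,T_A\ge0$ and $T_VT_A\ge U^2+(\bar G+2\zeta)^2$. The choice
\begin{equation}
a_+=\sqrt{T_A},\quad a_-=0,\quad
\V_+=\frac{U+i(\bar G+2\zeta)}{\sqrt{T_A}},\quad
\V_-=\sqrt{T_V-|\V_+|^2},
\end{equation}
with $\V_+=0$ if $T_A=0$, then reproduces all the given $P_{ij}$.

Three special cases are useful.

(a) For the five asymmetries $P_{LL},P_{TT},P_{NN},P_{LT},P_{TL}$ plotted in
Ref.~\cite{sirvanli}, condition (\ref{domain}) is replaced by
\begin{equation}
\sqrt{D^2+4U^2}\le\min\left(2N_V+D,\;2\bar N_A-D\right).
\end{equation}
Necessity follows from Eq.~(\ref{trans}) with $T_V\le N_V$ and
$T_A\le\bar N_A$. Sufficiency follows from Eq.~(\ref{domain}) with
$J=G=\zeta=0$.

(b) The rate and the numerators (\ref{diag}) are linear in the five
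independent weights $N_t$, $|a_0|^2$, $T_A$, $|\V_0|^2$, $T_V$. So
$(P_{LL},P_{TT},P_{NN})$ fills the pyramid whose vertices are, in this order,
\begin{gather}
(1,-1,1),\qquad(-1,1,1),\qquad\left(-1,-\tfrac12,-\tfrac12\right),\nnb\\
\frac{(\rho^2-2,\;\rho^2-2,\;-2-\rho^2)}{2+\rho^2},\qquad
\frac{(\rho^2-2,\;1+\rho^2,\;1-\rho^2)}{2+\rho^2}. \label{vertices}
\end{gather}

(c) For a narrow $K_1$ in the SM or the ACD model the form factors are
relatively real, so that $a_0a_t^*$ is real. For $N_t>0$ this means
$z_2=\zeta=0$, and the same proof gives the exact region
\begin{equation}
E\ge0,\qquad\sqrt{D^2+4U^2+4\bar G^2}\le2\bar N_A-D .
\end{equation}
This region does not depend on $R$. The $P_{ij}$ at a given $s$ therefore
cannot constrain $R$ without further input. In Eq.~(\ref{sum1}) that input is
the neutrino rate.

\paragraph{Bound on the KK effect.}
In going from the SM to the ACD model, $\A\to\kappa\A$ with
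$\kappa=Y/Y_0>1$, and $\V\to\V+\delta\V$. Consider any bin in $s$, with all
lepton angles included. Let $\Psi=\Psi_V+\Psi_A$ be the SM final state in this
bin, with $\|\Psi\|^2$ equal to the rate. Equation (\ref{rate}) has no
interference term for any complex $\V$ and $\A$, so $\Psi_V$ and $\Psi_A$ are
orthogonal. Put
\begin{equation}
\Psi'=\Psi_V+\kappa\Psi_A,\qquad\Psi''=\Psi'+\delta\Psi_V,\qquad
\epsilon=\|\delta\Psi_V\|/\|\Psi\| .
\end{equation}
Thus $\Psi''$ is the ACD state, and $\epsilon^2$ is the rate due to $\delta\V$
alone divided by the SM rate.

Every single, double or forward-backward polarization asymmetry $P$ is the
expectation value of an operator of norm at most one. If two rays make an
angle $\phi$, the difference of their projectors has nonzero eigenvalues
$\pm\sin\phi$, so $P$ changes by at most $2\sin\phi$. This is the standard
trace-distance bound \cite{helstrom}. With $r=\|\Psi_A\|/\|\Psi_V\|$, the
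angle between $\Psi$ and $\Psi'$ obeys
\begin{equation}
\tan\phi_1=\frac{(\kappa-1)r}{1+\kappa r^2}\le\frac{\kappa-1}{2\sqrt\kappa},
\qquad\text{so that}\qquad\sin\phi_1\le\frac{\kappa-1}{\kappa+1}.
\end{equation}
The distance of $\Psi'$ from the ray of $\Psi''$ is at most
$\|\delta\Psi_V\|$, and $\|\Psi'\|\ge\|\Psi\|$. The second angle therefore
obeys $\sin\phi_2\le\epsilon$. Adding the two steps,
\begin{equation}
\boxed{\;|P_{\rm ACD}-P_{\rm SM}|\le2\,\frac{Y-Y_0}{Y+Y_0}+2\epsilon\;}
\label{shift}
\end{equation}
The first term cannot be lowered. If only $h=0$ contributes,
Eq.~(\ref{diag}) gives $P_{NN}=(r^2-1)/(r^2+1)$, and equality holds for
$\delta\V=0$ and $r^2=1/\kappa$.

\section{Numerical analysis and discussion}

We first compare with published formulas. Inserting the inclusive asymmetries
of Ref.~\cite{london} in Eq.~(\ref{Pax}), with $P_{LL}=-{\cal P}_{zz}$,
$P_{TT}={\cal P}_{yy}$ and $P_{NN}=-{\cal P}_{xx}$, the terms
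$|C_7^{eff}|^2$, $|C_9^{eff}|^2$ and $\re(C_7^{eff}C_9^{eff*})$ cancel
separately. In the normalization of that paper, with $\hat s=s/m_b^2$, what
remains is
\begin{equation}
\Delta P_{ax}=\beta^2(1+2\hat s)|C_{10}|^2 .
\end{equation}
The factor $1+2\hat s$ is that of the $b\to s\nu\bar\nu$ spectrum, as
Eq.~(\ref{sum1}) requires.

The terms $|H|^2$, $|E|^2$, $|C|^2$ and $|A|^2$ in the diagonal asymmetries of
Ref.~\cite{sirvanli} reproduce the first, third, fourth and fifth vertices in
Eq.~(\ref{vertices}). However, Eq.~(\ref{diag}) requires $P_{TT}=P_{NN}$ at
$m_l=0$, while the $|B|^2$ terms printed there have opposite signs and would
make $M_{LL}$ negative. The sign of that term in $P_{NN}$ should be reversed.

Table 1 gives $\mathcal R$ and the first term of Eq.~(\ref{shift}). No form
factor enters either column. At $1/R=200$ GeV, $\mathcal R$ is $19\%$ above
its SM value. LHC searches now require $1/R\gtrsim1.4$ TeV in the minimal
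model \cite{lhc}. There Eq.~(\ref{CKK}) gives $C_{KK}<0.0078$, so
$\mathcal R$ exceeds its SM value by less than $0.6\%$. The change of
$C_{10}$ then moves no asymmetry by more than $0.008$.

\begin{table}[h]
\centering
\begin{tabular}{c|cccc}
$1/R$ (GeV) & $X$ & $Y$ & $\mathcal R$ & $2(Y-Y_0)/(Y+Y_0)$\\ \hline
200 & 1.826 & 1.281 & 0.492 & 0.266\\
250 & 1.731 & 1.185 & 0.469 & 0.189\\
300 & 1.674 & 1.128 & 0.454 & 0.140\\
400 & 1.613 & 1.067 & 0.438 & 0.085\\
$\ge1400$ & $<1.534$ & $<0.988$ & $<0.415$ & $<0.008$\\
SM & 1.526 & 0.980 & 0.412 & 0
\end{tabular}
\caption{The ratio $\mathcal R$ and the largest shift of an asymmetry due to
$C_{10}$. The one-loop values of $X$ and $Y$ for $m_t=167$ GeV are taken from
Ref.~\cite{buras2}. The row $1/R\ge1400$ GeV follows from Eq.~(\ref{CKK}) with
$M_W=80.4$ GeV.}
\end{table}

The term $\epsilon$ does depend on hadronic quantities, and we only estimate
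it. The shift $\delta C_7=0.032$ at $1/R=400$ GeV \cite{buras2}, scaled by
$R^2$, becomes about $0.003$ at $1.4$ TeV. Similarly
$\delta C_9\simeq(1/\sin^2\theta_w-4)C_{KK}\simeq0.003$. For $\tau$ pairs
$2m_bm_B/s\lesssim4$. If the tensor and vector form factors are of similar
size, then $|\delta\V_h/H_h|\lesssim0.015$. With $|\V_h/H_h|\gtrsim3$ this
gives $\epsilon\lesssim0.005$, and a total shift below about $0.02$. The charm
uncertainties of the double asymmetries in $B\to K^*\tau^+\tau^-$ are
$0.02$--$0.09$ \cite{kamenik}. On this estimate, the strong sensitivity
reported in Ref.~\cite{sirvanli} does not persist at the allowed radii.

For $\tau$ pairs, $P_{ax}$ can be measured without reconstructing the $\tau$
direction. Let $\hat k^\mp$ be the pion directions in the rest frames of the
decays $\tau^\mp\to\pi^\mp\nu$. They are distributed as
$1\pm\vec n^\mp\cdot\hat k^\mp$, so that
\begin{equation}
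P_{LL}=9\,\overline{(\hat k^-\cdot\vec e_L)(\hat k^+\cdot\vec e_L)},\qquad
P_{TT}-P_{NN}=-9\,\overline{\hat k^-_\perp\cdot\hat k^+_\perp},
\end{equation}
where the bar is the average over events. Once $q^\mu$ is known, the pion
energies in the dilepton frame fix $\hat k^\mp\cdot\vec e_L$, and the
$\pi^+\pi^-$ mass fixes the transverse product.

The practical limits should also be stated. QED corrections are not included.
They are amplified in Eq.~(\ref{sum1}) by $s/m_l^2$ for light leptons, and by
the large vector rate on a narrow resonance. The main use of this sum rule is
therefore for $\tau$ pairs away from the $\psi(2S)$ peak. The measurement is
beyond present experiments, and will be easier for $K$ and $K^*$ than for
$K_1$, whose phase space is small. A $0.6\%$ effect is not a realistic target.
But Eq.~(\ref{R}) holds in any model with the operators of section 3, with
$Y^2$ replaced by $|Y|^2$ for the $\tau$ and $X^2$ by the flavor average of
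$|X|^2$. A large departure of $\mathcal R$ from its SM value could be
explained neither by QCD nor by the minimal UED model.

In conclusion, the double-lepton polarization asymmetries separate the vector
and axial lepton currents in $B\to K_1l^+l^-$. Together with the neutrino mode
they determine $Y^2/X^2$, and hence $1/R$, with no hadronic input. Their
allowed region is given exactly by Eq.~(\ref{domain}), and their dependence on
the extra dimension is limited by Eq.~(\ref{shift}).

\end{document}
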